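\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,urlcolor=black,linkcolor=black,citecolor=black}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ass}{Assumption}
\renewcommand{\theAss}{\Roman{Ass}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm d}
\newcommand{\bfc}{\mathbf c}
\newcommand{\bfC}{\mathbf C}
\newcommand{\bfd}{\boldsymbol\delta}

\title{A short proof of the black box theorem\\ for high-dimensional critical phenomena}
\author{Claude}
\date{Autonomous unpublished manuscript}

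\begin{document}
\maketitle

\begin{abstract}
Duminil-Copin, Markar, Panis and Slade recently showed that two convolution
inequalities force a family of two-point functions on $\Z^d$ ($d>2$) to decay at
least as fast as $|x|^{-d+2+\varepsilon}\exp[-c|x|/\xi]$. We give a short,
self-contained proof of their theorem. Taylor's formula in the inverse temperature
reduces the problem to a bound on a fixed number of steps of an effective random
walk, and this bound follows from scalar differential inequalities. No bootstrap or
induction over scales is needed. The proof also weakens the hypotheses: the
finite-difference inequality of the original theorem is replaced by the classical
differential inequality that it implies.
\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Background and motivation}

Lattice models in statistical mechanics are expected to have mean-field critical
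exponents once the dimension $d$ is large enough. For the two-point function
$G_\beta(x)$, this means decay like $|x|^{-(d-2)}$ up to a correlation length
$\xi(\beta)$, and exponential decay beyond it.

Duminil-Copin, Markar, Panis and Slade \cite{DMPS} isolated a model-independent
reason for the upper bound. Their ``black box'' theorem assumes two inequalities
for the dependence of $G_\beta$ on $\beta$, and it gives the mean-field bound up to
an arbitrarily small loss in the exponent. They apply it to weakly coupled or
spread-out versions of self-avoiding walk, percolation, the Ising, XY and
$|\varphi|^4$ models, and lattice trees.

The purpose of this paper is to give a much shorter proof of the black box theorem.
We start from the observation that the inequality
$\partial_\beta G_\beta\le G_\beta*J*G_\beta$ can be iterated, so that $G_\beta$
obeys a one-sided Taylor formula of any order $n$. The remainder is an integral
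over $t\in[0,\beta]$ of a high convolution power of $G_t$. Whereas $G_t$ is
singular at the origin, this power is flat on the scale $\xi(t)$, and its supremum
can be controlled by Nash's argument. The power law then comes from the integral
over $t$.

\subsection{Main result: the black box}

The setting is that of \cite{DMPS}. We write $|x|$ for the $\ell^\infty$ norm and
$|x|_2$ for the Euclidean norm of $x\in\R^d$. For functions on $\Z^d$, we write
$\|f\|_p$ for the $\ell^p$ norm, $f*g$ for convolution, and $f^{*j}$ for the $j$-th
convolution power, with $f^{*0}=\delta_0$ the indicator of the origin. A function is
\emph{$\Z^d$-symmetric} if it is invariant under permutations and sign changes of
the coordinates.

\begin{Def}\label{def:J}
Let $c_0\in(0,1]$. An \emph{admissible kernel} is a finitely supported,
$\Z^d$-symmetric function $J:\Z^d\to[0,\infty)$, with $J_0=0$ and $\|J\|_1=1$, such
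that $R_J=\max\{|x|:J_x>0\}$ and $\sigma_J=(\sum_x|x|_2^2J_x)^{1/2}$ satisfy
\begin{equation}
  c_0R_J\le\sigma_J,\qquad \|J\|_\infty\le c_0^{-1}R_J^{-d}.
\end{equation}
\end{Def}

\begin{Def}\label{def:G}
The class $\mathcal G$ consists of the families of $\Z^d$-symmetric functions
$G_\beta:\Z^d\to[0,\infty]$, indexed by $\beta\in[0,\beta_c]$ for some
$\beta_c\in(0,\infty]$, with the following properties:
\begin{enumerate}
\item[$(i)$] $G_0=\delta_0$;
\item[$(ii)$] each map $\beta\mapsto G_\beta(x)$ is non-decreasing and
  differentiable on $[0,\beta_c)$;
\item[$(iii)$] $G_\beta$ decays exponentially for each $\beta<\beta_c$;
\item[$(iv)$] if $\beta_c<\infty$, then $G_\beta\to G_{\beta_c}$ pointwise as
  $\beta\uparrow\beta_c$.
\end{enumerate}
\end{Def}

\begin{Ass}\label{ass:I}
The kernel $J$ is admissible and $G\in\mathcal G$. For each $\beta<\beta_c$ there is
an even, exponentially decaying function $H_\beta:\Z^d\to[0,\infty)$, with $H_0=0$,
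such that
\begin{align}
  \partial_\beta G_\beta&\le G_\beta*J*G_\beta,
  \label{eq:I1}\tag{$\mathbf{I.1}$}\\
  \partial_\beta G_\beta&\ge G_\beta*(J-H_\beta)*G_\beta.
  \label{eq:I2}\tag{$\mathbf{I.2}$}
\end{align}
\end{Ass}

Assumption~\ref{ass:I} is implied by its namesake in \cite{DMPS}. There, $H_\beta$
must also be continuous in $\beta$, and \eqref{eq:I1} is replaced by the
finite-difference inequality
\begin{equation}\label{eq:fd}
  G_\beta\le G_{\beta'}+(\beta-\beta')\,G_{\beta'}*J*G_\beta
  \qquad(0\le\beta'\le\beta<\beta_c),
\end{equation}
of which \eqref{eq:I1} is the infinitesimal form.

For $\beta<\beta_c$, let $F_\beta=J*G_\beta$. The \emph{susceptibility} and the
\emph{correlation length of order two} are given by
\begin{equation}
  \chi(\beta)=\|G_\beta\|_1=\|F_\beta\|_1,\qquad
  \xi(\beta)^2=\frac{\||x|_2^2F_\beta\|_1}{\chi(\beta)},
\end{equation}
so $\chi(0)=1$ and $\xi(0)=\sigma_J$. The size of the error in \eqref{eq:I2} is
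measured by
\begin{equation}
  E(\beta)=\sup_{0\le t\le\beta}
  \Big(\|H_t\|_1+\frac{\||x|_2^2H_t\|_1}{\xi(t)^2}\Big),
  \qquad
  \beta(\delta)=\sup\{\beta\in[0,\beta_c):E(\beta)<\delta\}.
\end{equation}
For small $\delta$, we will see that $\beta(\delta)\le2$ and that $\xi$ increases on
$[0,\beta(\delta))$. If $\beta(\delta)=\beta_c$, then $\xi(\beta_c)$ stands for
$\lim_{\beta\uparrow\beta_c}\xi(\beta)\in(0,\infty]$, as in \cite{DMPS}.

The following theorem contains \cite[Theorem~1.5]{DMPS}, the main result of that
paper.

\begin{Thm}\label{thm:main}
Fix $d>2$ and $c_0\in(0,1]$, and set $L=\sqrt d/c_0$ and $\bfc=1/(8L)$. There is a
constant $\bfC=\bfC(d,c_0)$ with the following property. Given
$\varepsilon\in(0,1)$, let $\bfd=\varepsilon/(128L^8)$. Under
Assumption~\textup{\ref{ass:I}}, the bound
\begin{equation}\label{eq:main}
  G_\beta(x)\le\delta_0(x)+\frac{\bfC}{\sigma_J^d}
  \Big(\frac{\sigma_J}{\sigma_J\vee|x|}\Big)^{d-2-\varepsilon}
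  \exp\Big(-\bfc\frac{|x|}{\xi(\beta)}\Big)
\end{equation}
holds for all $\beta\in[0,\beta(\bfd)]$ and all $x\in\Z^d$.
\end{Thm}

Convolving \eqref{eq:main} with $J$ gives the same bound for $F_\beta$, with no
$\delta_0$ and a larger constant. In applications, these two bounds are used to
show that $E$ stays below $\bfd$, and hence that $\beta(\bfd)=\beta_c$. That step
depends on the model. It is carried out in \cite[Section~6]{DMPS}, and we do not
repeat it.

\subsection{Related work}\label{sec:related}

\paragraph{The random walk approach.}
The proof in \cite{DMPS} iterates \eqref{eq:fd} to compare $G_\beta$ with the Green
function of an \emph{effective random walk}. One induction over scales gives
exponential moments for this walk, and a second gives a stability estimate below
the correlation length. These are combined with Esseen's anti-concentration
theorem, Green function bounds and convolution estimates in a bootstrap argument
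which treats three ranges of $|x|$ separately.

We take from \cite{DMPS} the effective random walk, the comparison of $\chi$ with
$\xi$ (our Proposition~\ref{prop:growth} is essentially their Proposition~4.1), and
the idea that the walk should have uniform exponential moments (their
Proposition~2.8). We prove these facts below, the last by a different method, and
quote no result from \cite{DMPS}. The remaining ingredients of their proof are not
needed.

\paragraph{Other approaches to mean-field behaviour.}
Differential inequalities for the susceptibility go back to \cite{Aiz,AN}. For
particular models, sharper bounds than \eqref{eq:main} have been obtained using
reflection positivity \cite{FSS}, the lace expansion \cite{BS,HS,HMS}, and the
method of Duminil-Copin and Panis \cite{DP}. For percolation in dimensions $d>6$,
Panis and Schapira \cite{PS} derive near-critical bounds from the critical one, and
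Blanc-Renaudie \cite{BR} propagates a bound from one subcritical parameter to the
critical point. Both of these works rely on the structure of percolation.

\paragraph{Origin of the tools.}
Our tools are classical; what we believe to be new is their use with
Assumption~\ref{ass:I}. For the lattice Green function, Lemma~\ref{lem:taylor} is
the Taylor expansion of a resolvent. Induction on moments, as in
Section~\ref{sec:moments}, is standard for kinetic and coagulation equations
\cite{Bob,CMM}, and Hutchcroft \cite{Hut} uses differential equations for moments
in long-range percolation. The separation of low and high frequencies in
Section~\ref{sec:anti} is due to Nash \cite{Nash}, and we use it in the form of
Schonbek's Fourier splitting method \cite{Sch}. Test functions with compactly
supported Fourier transform are familiar from Esseen's work on concentration
functions \cite{Ess}, and exponential weights from Davies' work on heat kernels
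\cite{Dav}.

\subsection{Guide to the paper}

Section~\ref{sec:walk} states three estimates for the effective random walk.
Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from them by Taylor's
formula. The three estimates are proved in Section~\ref{sec:estimates}.

\section{The effective random walk}\label{sec:walk}

\subsection{Conventions}

From now on, Assumption~\ref{ass:I} is in force and $\sigma=\sigma_J$. We write
$a\lesssim b$ if $a\le Cb$ for a constant $C$ that depends only on $(d,c_0)$. We use
the constants
\begin{equation}\label{eq:constants}
  L=\frac{\sqrt d}{c_0},\qquad \kappa=\frac1{16L^8},\qquad
  m=2\lceil 2d/\kappa\rceil,\qquad \delta=\bfd=\frac{\kappa\varepsilon}{8}.
\end{equation}
Since $\sigma\le\sqrt d\,R_J$, Definition~\ref{def:J} gives
\begin{equation}\label{eq:J}
  \|J\|_\infty\le(L/\sigma)^d,\qquad J_x=0\quad\text{if }|x|_2>L\sigma.
\end{equation}
The parameter $t$ always lies in $[0,\beta(\delta))$, so $E(t)<\delta$. We write
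$\partial=\partial_t$, and often omit the argument $t$ from $\chi$ and $\xi$.

For $t,t'\le b<\beta_c$, the mean value theorem and \eqref{eq:I1} give
$|G_{t'}-G_t|\le|t'-t|\,G_b*J*G_b$, and the right-hand side decays exponentially.
By dominated convergence, $t\mapsto G_t$ is therefore differentiable and locally
Lipschitz in $\ell^1$ with any polynomial weight. This justifies all
differentiations of sums and convolutions below. In particular, by \eqref{eq:I1},
\begin{equation}\label{eq:powers}
  \partial F_t\le F_t*F_t,\qquad
  \partial\big(G_t^{*j}\big)\le j\,F_t*G_t^{*j}\quad(j\ge1).
\end{equation}

\subsection{Growth, moments and anti-concentration}

The \emph{effective random walk} at parameter $t$ has step distribution
\begin{equation}
  P_t=F_t/\chi(t).
\end{equation}
By symmetry, $\sum_x(v\cdot x)^2P_t(x)=\xi(t)^2/d$ for every Euclidean unit vector
$v$. The first estimate says that $\chi$ and $\xi^2$ grow at nearly the same rate.

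\begin{Prop}[Growth]\label{prop:growth}
For $t<\beta(\delta)$,
\begin{equation}\label{eq:growth}
  (1-\delta)\chi\le\partial\log\chi\le\chi,\qquad
  (1-2\delta)\chi\le\partial\log\xi^2\le(1+\delta)\chi.
\end{equation}
Consequently, $\xi$ is increasing, $\beta(\delta)\le2$, and for
$t\le\beta<\beta(\delta)$,
\begin{equation}\label{eq:growth2}
  (\beta-t)\chi(t)\le2,\qquad \chi(t)\le(\xi(t)/\sigma)^{2+8\delta}.
\end{equation}
\end{Prop}

The other two say that the walk lives on the scale $\xi(t)$: one step is unlikely to
be much longer than $\xi(t)$, and $m$ steps are spread over at least of order
$\xi(t)^d$ sites.

\begin{Prop}[Moments]\label{prop:moments}
For $t<\beta(\delta)$, every unit vector $v\in\R^d$, and every $j\ge1$,
\begin{equation}
  \sum_x(v\cdot x)^{2j}P_t(x)\le\tfrac12(2j)!\,(L\xi(t))^{2j}.
\end{equation}
\end{Prop}

\begin{Prop}[Anti-concentration]\label{prop:anti}
For $t<\beta(\delta)$,
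\begin{equation}
  \|P_t^{*m}\|_\infty\lesssim\xi(t)^{-d}.
\end{equation}
\end{Prop}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section we assume Propositions~\ref{prop:growth}--\ref{prop:anti}.

\subsection{Taylor's formula}

\begin{Lem}\label{lem:taylor}
For $n\ge1$ and $\beta<\beta(\delta)$,
\begin{equation}\label{eq:taylor}
  G_\beta\le\sum_{j=0}^{n-1}\beta^jJ^{*j}
  +n\int_0^\beta(\beta-t)^{n-1}\,F_t^{*n}*G_t\,\D t.
\end{equation}
\end{Lem}

\begin{proof}
Let $T_t=\sum_{j=0}^{n-1}(\beta-t)^jF_t^{*j}*G_t$, so that $T_\beta=G_\beta$ and
$T_0=\sum_{j=0}^{n-1}\beta^jJ^{*j}$. Since $F_t^{*j}*G_t=J^{*j}*G_t^{*(j+1)}$, it
follows from \eqref{eq:powers} that
$\partial(F_t^{*j}*G_t)\le(j+1)F_t^{*(j+1)}*G_t$. The resulting bound on
$\partial T_t$ telescopes to $n(\beta-t)^{n-1}F_t^{*n}*G_t$. Now integrate over
$[0,\beta]$.
\end{proof}

We take $n=2m$. The next lemma bounds the integrand.

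\begin{Lem}\label{lem:pointwise}
For $t<\beta(\delta)$ and $x\in\Z^d$,
\begin{equation}
  (P_t^{*2m}*G_t)(x)\lesssim\chi\,\xi^{-d}e^{-2\bfc|x|/\xi}.
\end{equation}
\end{Lem}

\begin{proof}
Choose a unit vector $v$ with $v\cdot x=|x|_2\ge|x|$, and let
$h(y)=\exp(2\bfc\,v\cdot y/\xi)$. Since $P_t$ is even and $4\bfc L=\frac12$,
expanding the exponential and using Proposition~\ref{prop:moments} gives
\begin{equation}
  \|hP_t\|_1\le\|h^2P_t\|_1\le1+\tfrac12\sum_{j\ge1}4^{-j}\le2.
\end{equation}
Multiplication by $h$ distributes over convolution, and $\|hJ\|_1\ge1$ because $J$
is even. Hence $\|hG_t\|_1\le\|hF_t\|_1\le2\chi$ and $\|h^2P_t^{*m}\|_1\le2^m$. By
the Cauchy--Schwarz inequality and Proposition~\ref{prop:anti},
\begin{align}
  h(x)\,(P_t^{*2m}*G_t)(x)
  &\le\|hP_t^{*m}\|_2^2\,\|hG_t\|_1\nonumber\\
  &\le\|P_t^{*m}\|_\infty\|h^2P_t^{*m}\|_1\|hG_t\|_1\lesssim\chi\,\xi^{-d}.
\end{align}
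Since $h(x)\ge e^{2\bfc|x|/\xi}$, this proves the lemma.
\end{proof}

\subsection{Integration over scales}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
There is nothing to prove for $\beta=0$, and the case $\beta=\beta(\delta)>0$
follows by letting $\beta\uparrow\beta(\delta)$. So let $\beta<\beta(\delta)$, and
apply \eqref{eq:taylor} with $n=2m$.

The term $j=0$ is $\delta_0$. By \eqref{eq:J} and $\beta\le2$, the terms with
$1\le j<n$ are $\lesssim\sigma^{-d}$ and vanish unless $|x|\le nL\sigma$. As
$\xi(\beta)\ge\sigma$, they are bounded by the last term of \eqref{eq:main} when
$\bfC$ is large enough.

Let $I(x)$ be the integral term of \eqref{eq:taylor}. We write
$F_t^{*n}=\chi^nP_t^{*n}$, and use $(\beta-t)\chi(t)\le2$ and
Lemma~\ref{lem:pointwise}, to obtain
\begin{equation}\label{eq:scales}
  I(x)\lesssim\int_0^\beta\chi(t)^2\,\xi(t)^{-d}e^{-2\bfc|x|/\xi(t)}\,\D t.
\end{equation}
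We change variables to $u=\xi(t)/\sigma$. By \eqref{eq:growth} and
\eqref{eq:growth2},
\begin{equation}
  \chi\,\D t\le4\,\frac{\D u}{u},\qquad
  \chi\,\xi^{-d}\le\sigma^{-d}u^{-a},\qquad\text{where }a=d-2-8\delta.
\end{equation}
In half of the exponent in \eqref{eq:scales} we also use $\xi(t)\le\xi(\beta)$.
This gives
\begin{equation}
  I(x)\lesssim\sigma^{-d}e^{-\bfc|x|/\xi(\beta)}
  \int_1^\infty u^{-a}e^{-\bfc|x|/(\sigma u)}\,\frac{\D u}{u}.
\end{equation}
The last integral is at most $1/a$. For $x\ne0$ it is also at most
$\Gamma(a)(\bfc|x|/\sigma)^{-a}$, as we see by extending it to $(0,\infty)$. Since
$a\in[\frac12,d]$, it is therefore $\lesssim(\sigma/(\sigma\vee|x|))^a$, with a
constant that does not depend on $\varepsilon$. Finally, $a\ge d-2-\varepsilon$, and
\eqref{eq:main} follows.
\end{proof}

\begin{Rem}
It is asked in \cite{DMPS} whether $\varepsilon$ can be taken to be $0$. In our
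proof, the loss comes only from the second inequality of \eqref{eq:growth2}. If a
family $G$ obeys $\chi\le A(\xi/\sigma)^2$ on $[0,\beta(\delta))$, then we may take
$a=d-2$, and \eqref{eq:main} holds with exponent $d-2$ and with $\bfC$ replaced by
$A\bfC$. Conversely, summing such a bound over $x$ shows that $\chi$ is at most a
constant times $(\xi/\sigma)^2$. We do not know whether
Assumption~\ref{ass:I} implies this last inequality.
\end{Rem}

\section{Proof of the three estimates}\label{sec:estimates}

We use the following \emph{barrier principle} three times. Let $f$ be differentiable
on an interval with left endpoint $s$, and let $M\in\R$.
\begin{equation}\label{eq:barrier}
  \text{If $f(s)\le M$, and $f'(t)<0$ whenever $f(t)=M$, then $f\le M$.}
\end{equation}
Indeed, if $f(t_1)>M$, then $f'\ge0$ at the last time before $t_1$ at which $f=M$.

\subsection{Proof of Proposition~\ref{prop:growth}: growth of $\chi$ and $\xi$}

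Let $D_t=F_t*F_t-\partial F_t$. Convolving \eqref{eq:I1} and \eqref{eq:I2} with $J$
gives $0\le D_t\le F_t*H_t*G_t$. For even functions $f,g\ge0$, we have
\begin{equation}
  \||x|_2^2(f*g)\|_1=\||x|_2^2f\|_1\|g\|_1+\|f\|_1\||x|_2^2g\|_1.
\end{equation}
In particular, $\||x|_2^2G_t\|_1\le\||x|_2^2F_t\|_1=\chi\xi^2$. Since $E(t)<\delta$,
it follows that
\begin{equation}\label{eq:defect}
  \|D_t\|_1\le\delta\chi^2,\qquad
  \||x|_2^2D_t\|_1\le\chi^2\big(2\xi^2\|H_t\|_1+\||x|_2^2H_t\|_1\big)
  \le2\delta\chi^2\xi^2.
\end{equation}
Summing $\partial F_t=F_t*F_t-D_t$ against $1$ and against $|x|_2^2$ now gives
\begin{equation}
  (1-\delta)\chi\le\partial\log\chi\le\chi,\qquad
  2(1-\delta)\chi\le\partial\log(\chi\xi^2)\le2\chi,
\end{equation}
and \eqref{eq:growth} follows by subtraction.

For \eqref{eq:growth2}, we integrate $-\partial(1/\chi)\ge\frac12$ over $[t,\beta]$
to get $(\beta-t)\chi(t)\le2$. The case $t=0$ shows that $\beta(\delta)\le2$.
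Lastly, we integrate $\partial\log\chi\le\chi\le(1+4\delta)\,\partial\log\xi^2$ over
$[0,t]$ to get $\chi\le(\xi/\sigma)^{2+8\delta}$. \qed

\subsection{Proof of Proposition~\ref{prop:moments}: moments}\label{sec:moments}

For $j\ge0$, let
\begin{equation}
  w_j(t)=\frac1{(2j)!\,\chi\,\xi^{2j}}\sum_x(v\cdot x)^{2j}F_t(x),
\end{equation}
so that $w_0=1$ and $w_1=1/(2d)$. We prove by induction on $j\ge1$ that
$w_j\le\frac12L^{2j}$. The case $j=1$ is clear, so let $j\ge2$.

The odd moments of $F_t$ vanish, so the binomial theorem gives
\begin{equation}
  \sum_x(v\cdot x)^{2j}(F_t*F_t)(x)=(2j)!\,\chi^2\xi^{2j}\sum_{i=0}^jw_iw_{j-i}.
\end{equation}
With $\partial F_t\le F_t*F_t$ and the lower bounds in \eqref{eq:growth}, this
yields
\begin{align}
  \frac{\partial w_j}{\chi}
  &\le\sum_{i=1}^{j-1}w_iw_{j-i}+\big[2-(1-\delta)-j(1-2\delta)\big]w_j\nonumber\\
  &\le(j-1)\Big[\tfrac14L^{2j}-(1-5\delta)w_j\Big].
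\end{align}
In the second line we used the induction hypothesis and $2j+1\le5(j-1)$. Since
$\delta<\frac1{10}$, the right-hand side is negative when $w_j=\frac12L^{2j}$. Also,
$w_j(0)\le L^{2j}/(2j)!\le\frac12L^{2j}$ by \eqref{eq:J}. The barrier principle
\eqref{eq:barrier} completes the induction. \qed

\subsection{Proof of Proposition~\ref{prop:anti}: anti-concentration}\label{sec:anti}

For an even summable function $f$ and $k\in\R^d$, let
$\hat f(k)=\sum_x\cos(k\cdot x)f(x)$, so that $\widehat{f*g}=\hat f\hat g$. We first
show that $\hat P_t$ is bounded away from $1$ at frequencies between the scales
$1/\xi(t)$ and $1/\sigma$. Let $\rho=1/(2L^3)$.

\begin{Lem}\label{lem:gap}
If $t<\beta(\delta)$ and $\rho/\xi(t)\le|k|_2\le\rho/\sigma$, then
$\hat P_t(k)\le1-\kappa$.
\end{Lem}

\begin{proof}
Since $\xi$ is continuous and $\xi(0)=\sigma$, there is an $s\in[0,t]$ with
$\xi(s)|k|_2=\rho$. We use $\cos u\le1-u^2/2+u^4/24$,
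Proposition~\ref{prop:moments} with $j=2$, and $d\le L^2$, to see that
\begin{equation}
  \hat P_s(k)\le1-\frac{\rho^2}{2d}+\frac{L^4\rho^4}{2}
  \le1-\frac1{8L^8}+\frac1{32L^8}\le1-\kappa.
\end{equation}
This bound persists as the parameter increases from $s$ to $t$. To see this, let
$p=\hat P(k)=\hat F(k)/\chi$, viewed as a function of the parameter. By
\eqref{eq:defect}, $\partial\hat F(k)=\hat F(k)^2-\hat D(k)\le\chi^2(p^2+\delta)$.
Whenever $p=1-\kappa$, it follows from \eqref{eq:growth} and $\delta\le\kappa/8$
that
\begin{equation}
  \frac{\partial p}{\chi}\le p^2+\delta-(1-\delta)p\le2\delta-\kappa(1-\kappa)<0.
\end{equation}
Now apply \eqref{eq:barrier} on $[s,t]$.
\end{proof}

We remove the frequencies above $\rho/\sigma$ with a test function. It must be
non-negative, so that we can still use the pointwise inequality \eqref{eq:powers}.

\begin{proof}[Proof of Proposition~\textup{\ref{prop:anti}}]
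Let $U$ and $U'$ be independent and uniform on the Euclidean ball of radius
$\rho/(2\sigma)$ about $0$ in $\R^d$, and let $K=U-U'$. Then
$|K|_2\le\rho/\sigma$, and by conditioning on $U'$ we see that
\begin{equation}\label{eq:ball}
  \mathbb P\big[|K|_2<\rho/\xi\big]\le(2\sigma/\xi)^d.
\end{equation}
Define
\begin{equation}
  \varphi(x)=\mathbb E[\cos(K\cdot x)]=\big|\mathbb E[e^{iU\cdot x}]\big|^2\ge0.
\end{equation}
For even summable $f$, we have
$(\varphi*f)(x)=\mathbb E[\cos(K\cdot x)\hat f(K)]$. Since $m$ is even, the function
$\varphi*G_t^{*m}$ is therefore maximal at the origin, where it equals
\begin{equation}
  \Phi(t):=(\varphi*G_t^{*m})(0)=\mathbb E\big[\hat G_t(K)^m\big].
\end{equation}
On the support of $J$ we have $|K\cdot x|\le\rho L\le1$, so $\varphi\ge\frac12$
there, and \eqref{eq:J} gives $J\le2(L/\sigma)^d\varphi$. Hence
\begin{equation}
  \chi^m\|P_t^{*m}\|_\infty=\|J^{*m}*G_t^{*m}\|_\infty
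  \le\|J*G_t^{*m}\|_\infty\le2(L/\sigma)^d\,\Phi(t).
\end{equation}
It thus suffices to prove that $\Psi:=(\xi/\sigma)^d\chi^{-m}\Phi$ satisfies
$\Psi\lesssim1$.

By \eqref{eq:powers} and $\varphi\ge0$,
\begin{equation}
  \partial\Phi\le m\,(\varphi*F_t*G_t^{*m})(0)
  =m\chi\,\mathbb E\big[\hat P_t(K)\,\hat G_t(K)^m\big].
\end{equation}
We have $0\le\hat G_t(K)^m\le\chi^m$ and $\hat P_t(K)\le1$. On the event
$|K|_2\ge\rho/\xi$, Lemma~\ref{lem:gap} improves the latter to
$\hat P_t(K)\le1-\kappa$. With \eqref{eq:ball}, this gives
\begin{equation}
  \partial\Phi\le m\chi\Big[(1-\kappa)\Phi+\chi^m(2\sigma/\xi)^d\Big].
\end{equation}
By \eqref{eq:growth}, $\partial\log\xi\le\chi$ and
$\partial\log\chi\ge(1-\delta)\chi$. Therefore
\begin{equation}
  \frac{\partial\Psi}{\chi}
  \le\big[d-m(1-\delta)+m(1-\kappa)\big]\Psi+m2^d
  \le m\Big[2^d-\frac\kappa2\Psi\Big],
\end{equation}
where we used $d\le m\kappa/4$ and $\delta\le\kappa/8$ from \eqref{eq:constants}.
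Since $\Psi(0)=\varphi(0)=1$, the barrier principle \eqref{eq:barrier} gives
$\Psi\le2^{d+2}/\kappa$. This proves the proposition, and with it
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
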